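\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{problem}{Spike counting}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Nor}{\mathcal N}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\bb}{\mathbf b}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\title{The Matrix--Vector Complexity of Spike Detection in Large Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

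\begin{document}

\begin{abstract}
We study how many matrix--vector products are needed to count the spikes of an $N\times N$ sample covariance matrix. Abi Younes, Ding and Trogdon showed that $O(\log N)$ Lanczos steps suffice if the bulk is a single interval, the spikes exceed the critical value by a constant, and the outliers obey a spacing condition. We remove these three hypotheses and treat spikes as close as $N^{-1/3+\epsilon}$ to the critical value. For white noise, and for an unknown one-interval bulk with spikes that are not too strong, we also find the sharp constant. The minimax number of products is $(1+o(1))(m+1)\log(Ng^3)/(4g)$, where $g$ is the guaranteed strength of the spikes and $m$ is their largest multiplicity. The lower bound holds for all adaptive randomized algorithms.
\end{abstract}

\maketitle

\section{Introduction}

In the spiked covariance model a few population eigenvalues stand apart from the rest, and one wishes to know how many. Most estimators start from computed sample eigenvalues. Abi Younes, Ding and Trogdon \cite{ADT} asked for an estimator that uses as few matrix--vector products as possible. Their main result \cite[Theorem 6.2]{ADT} is that $C\log N$ Lanczos steps give the correct count, for an unspecified large $C$. It assumes that the limiting density is supported on one interval, that the spikes exceed the BBP threshold \cite{BBP} by a constant, and that the outliers are unlikely to be very close to each other.

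We dispense with these assumptions, and we determine the minimal number of products to leading order over a wide range of parameters.

\subsection{The model and the counting problem}
Let
\begin{equation}\label{eq:W}
W=\Sigma^{1/2}XX^*\Sigma^{1/2},\qquad c_N=N/M,
\end{equation}
where $X$ is $N\times M$ with iid real entries of mean zero and variance $1/M$. The matrix $\Sigma$ is obtained from a matrix $\Sigma_0$ with eigenvalues $\sigma_1\ge\dots\ge\sigma_N>0$ by raising the first $r\geq 0$ of them to $\ts_1\ge\dots\ge\ts_r$ and keeping the eigenvectors. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $W$, with orthonormal eigenvectors $\mathbf u_i$. Let $\mu$ be the asymptotic spectral distribution of $W$, that is, the deformed Marchenko--Pastur law determined by $\Sigma_0$ and $c_N$.

The function
\[
\gamma(\sigma)=\sigma+\frac1M\sum_{k=1}^N\frac{\sigma\sigma_k}{\sigma-\sigma_k},\qquad \sigma>\sigma_1,
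\]
is strictly convex. Its minimizer $\sigma_c$ is the BBP threshold, and $\gamma_+=\gamma(\sigma_c)$ is the right edge of $\mu$. A spike $\ts_j>\sigma_c$ produces an outlier near $\gamma_j=\gamma(\ts_j)$.

We consider two cases, made precise in Section~\ref{sec:rmt}. In the \emph{one-cut case}, which is the setting of \cite{ADT}, the density of $\mu$ is supported on an interval $[\gamma_-,\gamma_+]$. In the \emph{general case} only the right edge is assumed regular, and we put $\gamma_-=0$. The \emph{strength} of the $j$th spike is $G(\gamma_j)$, where
\[
G(x)=\arccosh\frac{2x-\gamma_+-\gamma_-}{\gamma_+-\gamma_-},\qquad x\ge\gamma_+ .
\]
It is comparable to $\ts_j-\sigma_c$. For $\Sigma_0=I$, with $\gamma_\pm=(1\pm\sqrt{c_N})^2$, it equals $\log((\ts_j-1)/\sqrt{c_N})$.

\begin{problem}
We are given $g=g_N>0$ and the promise that every spike has strength at least $g$. Neither $\Sigma_0$ nor a bound on $r$ is known. Find $r$, with probability tending to one, from as few products $\mathbf v\mapsto W\mathbf v$ as possible.
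\end{problem}

The answer involves the quantities
\begin{equation}\label{eq:nstar}
\Theta=Ng^3,\qquad L=\log\Theta,\qquad n_*=\frac{L}{4g},\qquad
m=\max_{j\le r}\#\Big\{i\le r:\ |\ts_i-\ts_j|\le \frac g{\log N}\Big\},
\end{equation}
with $m=0$ if $r=0$. We call $m$ the \emph{multiplicity}. It equals $1$ for fixed distinct spikes and never exceeds $r$.

\subsection{An overview of the approach}
Theorems~\ref{thm:upper} and~\ref{thm:lower} say the following.

\begin{theorem*}[Informal]
Fix $\epsilon>0$ and let $N^{-1/3+\epsilon}\le g\le 1/\epsilon$.
\begin{enumerate}
\item In the one-cut case, $(1+\epsilon)(m+1)n_*$ products suffice if $g\le\kappa$. The constant $\kappa>0$ measures the analyticity of the density. For white noise with $c_N$ away from $1$ it can be taken arbitrarily large.
\item In both cases, and with no further condition on $g$, one algorithm needs at most $(2+\epsilon)(m+1)n_*$ products and another at most $(1+\epsilon)(r+2)n_*$.
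\item No consistent algorithm can make do with $(1-\epsilon)(m+1)n_*$ products, even if $X$ is Gaussian and $\Sigma_0=I$ is known.
\end{enumerate}
\end{theorem*}

At the price of a constant factor, the error probability becomes $N^{-D}$ for any fixed $D$ and the outliers are located as well (Corollary~\ref{cor:boost}).

Here is where $n_*$ comes from. With $n$ products we can evaluate $\bb^*f(W)\bb$ for a Gaussian vector $\bb$ and any polynomial $f$ of degree $2n$. We choose $f$ to be of size $e^{2ng}$ at the outliers and bounded on the bulk, where it is concentrated on the roughly $\Theta$ eigenvalues within $g^2$ of the edge. The bulk then contributes its mean plus a fluctuation of size $\sqrt\Theta$. A contour identity lets us make the mean negligible without knowing $\mu$. The spikes therefore show once $e^{2ng}$ exceeds $\sqrt\Theta$, that is, once $n>n_*$. A cluster of $m$ spikes needs $m$ probe vectors, and one more confirms that nothing is left.

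For the lower bound we introduce a referee who discloses one spike whenever the algorithm is about to detect something. A determinant potential shows that each disclosure costs about $n_*$ products. Before the $(m+1)$st disclosure, $m$ spikes cannot be reliably told from $m+1$.

We do not determine the sharp constant when $g>\kappa$ or in the general case. The lower bound is proved for white noise, so optimality for an unknown bulk is meant in the minimax sense. All results are asymptotic and assume exact arithmetic.

\subsection{Review of related work}
The closest work is \cite{ADT}. The model, the problem, and the idea of learning the edges from a short Lanczos run come from there. That paper also estimates the limiting density, which we do not. Recent estimators for an unknown bulk \cite{DHX,JVBGG} compare computed eigenvalues with an estimated edge.

Counting eigenvalues with Chebyshev filters and random probes is studied in \cite{DPS}, and Krylov methods for selecting the number of principal components in \cite{USS}. Our block Hankel matrix is borrowed from block filter diagonalization \cite{ISN}, where it serves to resolve multiple eigenvalues. Block Krylov iteration finds a leading eigenspace of known dimension $r$ in $O(r\log N/\sqrt{\mathrm{gap}})$ products \cite{Saad,MM}.

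Simchowitz, El Alaoui and Recht \cite{SER} proved a lower bound of the same order, with an unspecified constant, for finding that eigenspace in a deformed Wigner model. They note that their method adapts to testing against pure noise. The principle that information about a planted subspace grows geometrically, and can be tracked by a determinant, is theirs. Their theorem does not cover counting, since an algorithm that counts need not produce eigenvectors. We also use the standard fact that adaptive queries leave a fresh random block unexplored; see \cite{SER,BHSW}. Our disclosures are an adaptive form of Bartlett's decomposition.

\subsection{Organization and conventions}
Section~\ref{sec:alg} presents the algorithms and Section~\ref{sec:rmt} the random matrix input. Sections~\ref{sec:pilot} and~\ref{sec:cons} prove the upper bounds. Section~\ref{sec:lower} proves the lower bound and can be read independently.

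Positive constants $c,C$ may depend on the fixed parameters $\tau,\kappa,r,\epsilon$ and on the moment bounds. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. We always take $N$ large. An event has \emph{overwhelming probability} if it fails with probability $O(N^{-D})$ for every $D$. The orthogonal projection onto a subspace $K$ is $P_K$.

\section{The Lanczos pilot and the counting algorithms}\label{sec:alg}

The inputs are $g$, an accuracy $\epsilon\in(0,1)$, a parameter $\alpha\in[1/2,1]$, and which of the two cases is assumed. Put
\begin{gather*}
\eta=\epsilon/11,\qquad \omega=\lceil(\log N)^{1/5}\rceil,\qquad \ell=\lceil 1/g\rceil,\qquad s=\lceil\log N/\log\omega\rceil,\\
d=\lceil(\alpha+5\eta)L/g\rceil,\qquad t=\Theta^{\alpha+\eta}.
\end{gather*}
Let $\bb_0,\bb_1,\dots$ be independent standard Gaussian vectors in $\R^N$, independent of $W$.

\subsection{Pilot estimation of the support}

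\begin{algo}[Pilot]\label{a:pilot}
Run $n_0=4\omega\lceil\omega^3/g\rceil$ Lanczos steps on $(W,\bb_0)$. Let $\theta_+$ and $\theta_-$ be the $\omega$th largest and the $\omega$th smallest Ritz value. Return
\[
\hg_+=\theta_++\theta_+g^2/\omega^2,\qquad
\hg_-=\begin{cases}\theta_--\theta_+g^2/\omega^2&\text{in the one-cut case,}\\ 0&\text{in the general case.}\end{cases}
\]
\end{algo}

Skipping the extreme Ritz values makes the pilot insensitive to outliers and to zero eigenvalues.

\subsection{The filter and the stopping rules}
Let $T_j$ be the Chebyshev polynomials and let $\mathcal D_\ell=(1+2\sum_{j=1}^\ell T_j)/(2\ell+1)$. Since $\mathcal D_\ell(\cos\vartheta)=\sin((\ell+\frac12)\vartheta)/((2\ell+1)\sin\frac\vartheta2)$,
\begin{equation}\label{eq:dir}
\mathcal D_\ell(y)\ge1\quad(y\ge1),\qquad
\mathcal D_\ell(y)^2\le\min\Big\{1,\frac1{\ell^2(1-y)}\Big\}\quad(|y|\le1).
\end{equation}
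With $y=y(x)=(2x-\hg_+-\hg_-)/(\hg_+-\hg_-)$, define
\begin{equation}\label{eq:filter}
f(x)=\frac{x}{\hg_+}\,T_d(y)\,\mathcal D_\ell(y)^4\,\big(T_\ell(y)^2-1\big)^s,\qquad
F_j(x)=f(x)\,T_\ell(y)^j\quad(0\le j\le2\omega-2).
\end{equation}
The factor $x$ removes zero eigenvalues, $T_d$ amplifies the outliers, and $\mathcal D_\ell^4$ localizes at the right edge. The last factor of $f$ suppresses the errors of the pilot. Let
\[
S_k=\big[\bb_i^*F_{p+q}(W)\bb_j\big]_{(i,p),(j,q)},\qquad 1\le i,j\le k,\quad 0\le p,q<\omega,
\]
with the indices in lexicographic order and $S_0$ empty. Put $n=\lceil\frac12\deg F_{2\omega-2}\rceil$. The entries of $S_k$ are linear combinations of inner products of the vectors $W^p\bb_i$, $p\le n$. Each probe $\bb_i$ therefore costs $n$ products.

\begin{algo}[Counting by pivots]\label{a:main}
Run Algorithm~\ref{a:pilot}. For $k=1,2,\dots$ compute the Cholesky pivot
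\[
\rho_k=\inf\big\{\mathbf x^*(tI+S_k)\mathbf x:\ x_{(k,0)}=1,\ x_{(k,p)}=0\text{ for }p\ge1\big\}.
\]
At the first $k$ with $\rho_k\le t\Theta^\eta$, return the number of eigenvalues of $S_{k-1}$ that exceed $t$.
\end{algo}

\begin{algo}[Counting by gaps]\label{a:gap}
Take $\alpha=1/2$ and run Algorithm~\ref{a:pilot}. Find the first $k\ge2$ for which the two smallest eigenvalues of $[\bb_i^*f(W)\bb_j]_{i,j\le k}$ differ by at most $t$. Return $k-2$.
\end{algo}

\section{Large sample covariance matrices and eigenvalue rigidity}\label{sec:rmt}

\begin{assumption}\label{as:1}
For a small constant $\tau>0$ the following hold.
\begin{enumerate}
\item[(a)] $\tau\le c_N\le\tau^{-1}$, and $\E|\sqrt Mx_{ij}|^p\le C_p$ for every $p$.
\item[(b)] $\tau\le\sigma_N\le\sigma_1\le\tau^{-1}$, $\sigma_c\ge\sigma_1+\tau$, and $[\gamma_+-\tau,\gamma_+]\subset\operatorname{supp}\mu$.
\item[(c)] $g\le\tau^{-1}$ and $Ng^3\ge N^\tau$. The number $r$ is fixed, and every spike lies in $(\sigma_c,\tau^{-1}]$ and has strength at least $g$.
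\end{enumerate}
\end{assumption}

In the general case nothing else is assumed, and we set $\gamma_-=0$ and $\kappa=0$. Several bulk components, cusps and a hard edge are all allowed. In the one-cut case we add the following.

\begin{assumption}\label{as:2}
We have $\tau\le\gamma_-\le\gamma_+-\tau$ and
\[
x\,\mu(\mathrm dx)=h(x)\sqrt{(\gamma_+-x)(x-\gamma_-)}\;\mathbf 1_{[\gamma_-,\gamma_+]}(x)\dd x,
\]
with $h\ge\tau$ on $[\gamma_-,\gamma_+]$. For a constant $\kappa>0$, the function $h$ is analytic and bounded by $\tau^{-1}$ inside the ellipse with foci $\gamma_\pm$ through $G^{-1}(\kappa)$. Finally, $\min_i|\sigma_i^{-1}+m_{\rm dMP}(\gamma_-)|\ge\tau$, where $m_{\rm dMP}$ is the Stieltjes transform of $c_N\mu+(1-c_N)\delta_0$.
\end{assumption}

Both assumptions follow from \cite[Assumption 2(a)--(c)]{ADT}, for some constants $\kappa,g>0$. The spacing condition \cite[Assumption 2(d)]{ADT} is not used. If $\Sigma_0$ is a multiple of $I$ and $c_N$ stays away from $1$, then $h$ is constant and every $\kappa$ is admissible.

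\begin{lemma}\label{lem:rmt}
There is a constant $\tau'>0$ such that the density of $\mu$ is $\asymp\sqrt{\gamma_+-x}$ on $[\gamma_+-\tau',\gamma_+]$. For each fixed $\xi>0$ the following hold with overwhelming probability.
\begin{enumerate}
\item[(i)] $|\lambda_j-\gamma_j|\le N^{\xi-1/2}(\ts_j-\sigma_c)^{1/2}$ for $j\le r$, and $\lambda_{r+1}\le\gamma_++N^{\xi-2/3}$.
\item[(ii)] $|\#\{i>r:\lambda_i\in J\}-N\mu(J)|\le N^\xi$ for all intervals $J\subset[\gamma_+-\tau',\infty)$.
\item[(iii)] In the one-cut case, (ii) holds for all intervals $J\subset(0,\infty)$, and $W$ has no eigenvalue in $(0,\gamma_--N^{\xi-2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The outlier bound is \cite[Theorem 3.6]{DY} with trivial temporal covariance, after the usual truncation of the entries at $N^{\xi/2-1/2}$.

Let $W_0$ be the matrix \eqref{eq:W} built from $\Sigma_0$. Under Assumption~\ref{as:1} the right edge is regular in the sense of \cite[Definition 2.7]{KY}, which gives the square-root behaviour. Under Assumption~\ref{as:2} the left edge and the bulk are regular too. By \cite[Theorems 3.12 and 3.14]{KY}, the $i$th eigenvalue of $W_0$ counted from the nearest edge is then within $N^{\xi/2}i^{-1/3}N^{-2/3}$ of its quantile, with overwhelming probability. This holds near $\gamma_+$ in the general case, and for all nonzero eigenvalues in the one-cut case. It yields the edge bounds and the counting bounds for $W_0$.

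They pass to $W$ by interlacing, because $X^*(\Sigma-\Sigma_0)X$ is positive semidefinite of rank at most $r$.
\end{proof}

In Sections~\ref{sec:pilot} and~\ref{sec:cons} we fix a matrix $W$ satisfying (i)--(iii) with $\xi=\tau/4$, so that $N^\xi\le\Theta^{1/4}$. Probabilities there refer to the vectors $\bb_i$. Note that $L\asymp\log N$. We record two consequences of the lemma.

First, $\gamma''\asymp1$ on $[\sigma_c,\tau^{-1}]$ and $G'(x)=((x-\gamma_+)(x-\gamma_-))^{-1/2}$. Hence $\gamma(\sigma)-\gamma_+\asymp(\sigma-\sigma_c)^2$ and $(G\circ\gamma)'\asymp1$. Together with (i), this gives for $i,j\le r$
\begin{equation}\label{eq:out}
|G(\lambda_j)-G(\gamma_j)|\lesssim N^{\xi-1/2}g^{-1/2}\le g\,\Theta^{-1/4},\qquad
|G(\gamma_i)-G(\gamma_j)|\asymp|\ts_i-\ts_j| .
\end{equation}
Second, put $\delta=g^2/\omega^3$. Then $N^{\xi-2/3}\le\delta$, and (ii) gives
\begin{equation}\label{eq:count}
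\#\{i:\lambda_i\ge\gamma_+-u\}\lesssim Nu^{3/2}\qquad\text{for all }u\ge\delta .
\end{equation}

\section{Analysis of the pilot and the filter}\label{sec:pilot}

\subsection{Analysis of Algorithm~\ref{a:pilot}}

\begin{lemma}\label{lem:pilot}
With overwhelming probability, $|\hg_\pm-\gamma_\pm|\lesssim g^2/\omega^2$, and $[\hg_-,\hg_+]$ contains $[\gamma_-,\gamma_+]$ and all nonzero $\lambda_i$ with $i>r$.
\end{lemma}

\begin{proof}
Since $\delta=o(g^2/\omega^2)$, it suffices to show $|\theta_+-\gamma_+|\le\delta$ and, in the one-cut case, $|\theta_--\gamma_-|\le\delta$.

Let $\nu=\sum_i(\mathbf u_i^*\bb_0)^2\delta_{\lambda_i}$. The Ritz values are the nodes of a quadrature rule for $\nu$ that has positive weights and is exact up to degree $2n_0-1$. The weights of $\nu$ are iid $\chi^2_1$ variables. With overwhelming probability, every run of at least $N^\xi$ consecutive weights has a sum between half and twice its length. We work on this event.

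By interlacing, $\theta_+\le\lambda_\omega\le\lambda_{r+1}\le\gamma_++\delta$. For the opposite bound put $x_0=\gamma_+-\delta$ and $x_1=\gamma_+-\delta/2$. Suppose that the Ritz values above $x_0$ are $\theta_1,\dots,\theta_j$ with $j<\omega$. Let $\ell_0=\lceil\omega^3/g\rceil$ and
\[
\Pi(x)=\prod_{i\le j}(x-\theta_i)^2,\qquad P(x)=(x-x_0)\,\Pi(x)\,\mathcal D_{\ell_0}(2x/x_1-1)^{6\omega}.
\]
Then $\deg P\le2n_0-1$ and $P\le0$ at every node, so $\int P\dd\nu\le0$. We show that the integral is positive.

Cut $[x_1,\gamma_+]$ into $\omega$ equal parts. One of them has no $\theta_i$ in its interior. Let $J$ be its middle third and let $\Pi_*=\min_J\Pi>0$. We have $P\ge0$ on $[x_0,\infty)$ and $P\ge\delta\Pi_*/2$ on $J$. By Lemma~\ref{lem:rmt}(ii), $\nu(J)\ge cN(\delta/\omega)^{3/2}$. Hence
\[
\int_{x>x_0}P\dd\nu\ge c\,\omega^{-3/2}\,\Pi_*N\delta^{5/2}.
\]

Now let $0\le x\le x_0$ and $u=(\gamma_+-x)/\delta\ge1$. Every $x'\in J$ is at distance at least $\delta/(6\omega)$ from $\theta_1,\dots,\theta_j$. So $|x-\theta_i|\le7\omega u\,|x'-\theta_i|$ for $i\le j$. By \eqref{eq:dir}, $\mathcal D_{\ell_0}(2x/x_1-1)^2\le C/(\omega^3u)$. Therefore
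\[
|P(x)|\le\delta u\,\Pi_*(7\omega u)^{2\omega}\Big(\frac C{\omega^3u}\Big)^{3\omega}\le\delta\,\Pi_*\,\omega^{-\omega}u^{-2}.
\]
A dyadic sum based on \eqref{eq:count} gives $\int_{x\le x_0}u^{-2}\dd\nu\lesssim N\delta^{3/2}$. The negative part of $\int P\dd\nu$ is thus at most $C\omega^{-\omega}\Pi_*N\delta^{5/2}$, and the integral is positive. This contradiction proves $\theta_+>\gamma_+-\delta$.

In the one-cut case we reflect the argument, using Lemma~\ref{lem:rmt}(iii) and the kernel of the interval $[\gamma_-+\delta/2,\lambda_1]$. This gives $\theta_-<\gamma_-+\delta$. The measure $\nu$ has at most one atom below $\gamma_--\delta$, namely $0$. By interlacing at most one Ritz value lies there, so $\theta_-\ge\gamma_--\delta$.
\end{proof}

From now on we condition on the event of Lemma~\ref{lem:pilot}. The filter is then deterministic.

\subsection{The filter at the outliers}
For $j\le r$ write $f_j=f(\lambda_j)$ and $\zeta_j=T_\ell(y(\lambda_j))$.

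\begin{lemma}\label{lem:signal}
We have $f_1\ge\dots\ge f_r\ge t\,\Theta^{3\eta}$. If $|\ts_i-\ts_j|>g/\log N$, then $1+\zeta_i\lesssim|\zeta_i-\zeta_j|\log N$.
\end{lemma}

\begin{proof}
Let $\widehat G=\arccosh y$. By \eqref{eq:out}, $x-\gamma_+\ge cg^2$ on $[\lambda_r,\lambda_1]$. On this interval Lemma~\ref{lem:pilot} gives
\[
\cosh\widehat G-1=(1+o(1))(\cosh G-1),\qquad \widehat G'=(1+o(1))\,G'.
\]
Since $u\mapsto\arccosh(1+u)$ is concave and vanishes at $0$, we get $\widehat G(\lambda_j)\ge(1-o(1))g$. In particular $T_\ell^2-1=\sinh^2(\ell\widehat G)\ge\sinh^2(0.9)>1$ at each outlier. All factors of $f$ increase to the right of $\hg_+$, so
\[
f_1\ge\dots\ge f_r\ge\tfrac12e^{d\widehat G(\lambda_r)}\ge\Theta^{\alpha+4\eta}.
\]
If $|\ts_i-\ts_j|>g/\log N$, then \eqref{eq:out} gives $\ell\,|\widehat G(\lambda_i)-\widehat G(\lambda_j)|\ge c/\log N$. Since $\zeta_j=\cosh(\ell\widehat G(\lambda_j))$ and the argument is at least $0.9$, it follows that $|\log\zeta_i-\log\zeta_j|\ge c/\log N$. This implies the second claim.
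\end{proof}

\subsection{The filter on the bulk}
The next lemma shows that a Chebyshev polynomial remains almost orthogonal to a square-root weight whose edges are only roughly known. Let $I=[\gamma_-,\gamma_+]\subset\widehat I=[\hg_-,\hg_+]$. Let $R(z)=\sqrt{(z-\gamma_+)(z-\gamma_-)}$ be analytic off $I$, with $R(z)\sim z$ at infinity.

\begin{lemma}\label{lem:contour}
If $P$ is a polynomial of degree at most $d-3$, then
\[
\Big|\int_I T_d(y(x))P(x)\,|R(x)|\dd x\Big|\le\int_{\widehat I\setminus I}|P(x)R(x)|\dd x .
\]
\end{lemma}

\begin{proof}
Let $w=y+\sqrt{y^2-1}$ with $|w|>1$ off $\widehat I$, so that $T_d(y)=(w^d+w^{-d})/2$. Put $U=(w^d-w^{-d})/2$. Since $w^{-d}PR=O(z^{-2})$ at infinity,
\[
\oint T_d(y)PR\dd z=\oint UPR\dd z
\]
on a large circle. Collapse both contours onto the real line. The left integrand jumps only across $I$, so the left side has modulus $2|\int_IT_dP|R|\dd x|$.

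The function $U$ changes sign across $\widehat I$, where its boundary values have modulus at most $1$. The function $R$ changes sign across $I$. Hence $UPR$ has no jump across $I$, and its jump across $\widehat I\setminus I$ is at most $2|PR|$.
\end{proof}

\begin{lemma}\label{lem:bulk}
For $0\le j\le2\omega-2$ we have $\sum_{i>r}F_j(\lambda_i)^2\lesssim\Theta$. If $\alpha\ge g/(g+\kappa)$, then also $|\sum_{i>r}F_j(\lambda_i)|\lesssim\Theta^\alpha$.
\end{lemma}

\begin{proof}
Write $F_j=(x/\hg_+)\,T_d(y)\,\varphi$, where $\varphi=\mathcal D_\ell^4\,(T_\ell^2-1)^s\,T_\ell^j$. Then $\deg\varphi=o(L/g)$ and $F_j(0)=0$. By \eqref{eq:dir},
\begin{equation}\label{eq:env}
|F_j|\le|\varphi|\le\mathcal D_\ell^4\le\min\{1,\ Cg^4/(\hg_+-x)^2\}\qquad\text{on }\widehat I .
\end{equation}
A dyadic sum based on \eqref{eq:count} gives $\sum_{i>r}F_j(\lambda_i)^2\le\sum_{i>r}|F_j(\lambda_i)|\lesssim\Theta$. This proves the first claim. It also proves the second in the general case, where $\alpha=1$.

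Consider the one-cut case. We integrate by parts, using Lemma~\ref{lem:rmt}(iii) and $F_j(\hg_\pm)=0$. We then put $y=\cos\vartheta$ and apply the $L^1$ Bernstein inequality for trigonometric polynomials \cite[Chapter X]{Zyg}. This gives
\[
\Big|\sum_{i>r}F_j(\lambda_i)-N\!\int F_j\dd\mu\Big|\le N^\xi\!\int_{\widehat I}|F_j'|\dd x
\le N^\xi\deg F_j\int_0^\pi\mathcal D_\ell(\cos\vartheta)^4\dd\vartheta\lesssim N^\xi L\le\Theta^{1/2}.
\]

It remains to bound $N\int F_j\dd\mu=(N/\hg_+)\int_IT_d\,\varphi\,h\,|R|\dd x$. Let $h_0$ be the Chebyshev series of $h$ on $I$, truncated at degree $d_0=d-\deg\varphi-3\ge\alpha L/g$. The $k$th coefficient of this series is $O(e^{-\kappa k})$. Hence $h_0$ is bounded on $\widehat I$, and on $I$
\[
|h-h_0|\lesssim e^{-\kappa d_0}\le\Theta^{-\alpha\kappa/g}\le\Theta^{\alpha-1}.
\]
By \eqref{eq:env}, $N\int_I|\varphi R|\dd x\lesssim\Theta$. So replacing $h$ by $h_0$ costs $O(\Theta^\alpha)$.

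On $\widehat I\setminus I$, Lemma~\ref{lem:pilot} gives $1-T_\ell^2\le\ell^2(1-y^2)\le C/\omega^2$. Thus $|\varphi|\le\omega^{-s}\le1/N$ there. Lemma~\ref{lem:contour} with $P=\varphi h_0$ shows that the term with $h_0$ is $O(1)$.
\end{proof}

\section{Statistical consistency and cost of the estimators}\label{sec:cons}

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{as:1} holds, together with Assumption~\ref{as:2} in the one-cut case. Fix $\epsilon\in(0,1)$. With probability at least $1-N^{-c}$ the following hold.
\begin{enumerate}
\item[(a)] If $\max\{\frac12,\frac g{g+\kappa}\}\le\alpha\le1$, then Algorithm~\ref{a:main} returns $r$ after at most $(2\alpha+\epsilon)(m+1)n_*$ products. In particular, $\alpha=1$ is always allowed, and $\alpha=\frac12$ is allowed if $g\le\kappa$.
\item[(b)] Algorithm~\ref{a:gap} returns $r$ after at most $(1+\epsilon)(r+2)n_*$ products.
\end{enumerate}
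\end{theorem}

\begin{proof}
We have $n_0=o(n_*)$ and $n=(2\alpha+10\eta+o(1))n_*$. It therefore suffices to show that Algorithm~\ref{a:main} stops at some $k\le m+1$ with the right answer, and that Algorithm~\ref{a:gap} stops at $k=r+2$.

The numbers $z_{li}=\mathbf u_l^*\bb_i$ are iid standard Gaussian. By Lemma~\ref{lem:bulk}, each sum
\begin{equation}\label{eq:noise}
\sum_{l>r}F_p(\lambda_l)\,(z_{li}z_{lj}-\mathbf 1_{i=j}),\qquad i,j\le r+2,\quad p\le2\omega-2,
\end{equation}
is centered with variance $O(\Theta)$. It is a quadratic polynomial in Gaussian variables, so each fixed $L^q$ norm is $O(\Theta^{1/2})$. With overwhelming probability all these sums are at most $\Theta^{(1+\eta)/2}$ in modulus, and $|z_{li}|\le\log N$ for $l,i\le r+2$. We disregard the complementary event.

\smallskip
(a) Let $\Psi_k$ be the $r\times k\omega$ matrix whose entry in row $j$ and column $(i,p)$ is $f_j^{1/2}z_{ji}\zeta_j^p$. The outliers contribute exactly $\Psi_k^*\Psi_k$ to $S_k$. By Lemma~\ref{lem:bulk} and the bound on \eqref{eq:noise},
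\begin{equation}\label{eq:approx}
\|S_k-\Psi_k^*\Psi_k\|\le t/2\qquad(k\le r+1).
\end{equation}
So $tI+S_k$ lies between $\frac12$ and $\frac32$ times $tI+\Psi_k^*\Psi_k$. Let $\psi_k=(f_j^{1/2}z_{jk})_{j\le r}$. Then $\frac12\rho_k^0\le\rho_k\le\frac32\rho_k^0$, where
\begin{equation}\label{eq:ridge}
\rho_k^0=t+\min_{\mathbf x}\big(\|\psi_k-\Psi_{k-1}\mathbf x\|^2+t\|\mathbf x\|^2\big)
=t+t\,\psi_k^*(tI+\Psi_{k-1}\Psi_{k-1}^*)^{-1}\psi_k .
\end{equation}
If $r=0$, the algorithm stops at $k=1$ and returns $0$. Let $r\ge1$.

\emph{Stopping at $k\le m+1$ gives the right answer.} Suppose that $\Psi_{k-1}\Psi_{k-1}^*$ has a unit eigenvector $\mathbf e$ with eigenvalue at most $2t$. Then \eqref{eq:ridge} gives $\rho_k\ge(\mathbf e^*\psi_k)^2/6$. Given the earlier probes, $\mathbf e^*\psi_k$ is Gaussian with variance at least $t\Theta^{3\eta}$, by Lemma~\ref{lem:signal}. So the algorithm stops in this situation with probability $O(\Theta^{-\eta})$. In the opposite situation $\Psi_{k-1}^*\Psi_{k-1}$ has exactly $r$ nonzero eigenvalues, all above $2t$. By \eqref{eq:approx} the output is then $r$.

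\emph{The algorithm stops by $k=m+1$.} Fix $j\le r$ and let $\mathcal C_j=\{i\le r:|\ts_i-\ts_j|\le g/\log N\}$. The vectors $\mathbf z_i=(z_{i1},\dots,z_{im})$, $i\in\mathcal C_j$, form a Gaussian matrix with $m$ columns and at most $m$ rows. Its least singular value is at least $\Theta^{-\eta/4}$, except with probability $O(\Theta^{-\eta/4})$. Hence there is $\mathbf v\in\R^m$ with $\|\mathbf v\|\le\Theta^{\eta/4}$ and $\mathbf z_i\cdot\mathbf v=\mathbf 1_{i=j}$ for $i\in\mathcal C_j$. Let
\[
q(\zeta)=\prod_{i\le r,\ i\notin\mathcal C_j}\frac{\zeta-\zeta_i}{\zeta_j-\zeta_i}=\sum_{p<\omega}q_p\zeta^p .
\]
By Lemma~\ref{lem:signal}, $\sum_p|q_p|\le(C\log N)^r$. Put $\mathbf x_j=(v_lq_p)_{(l,p)}$. For every $i\le r$,
\[
(\Psi_m\mathbf x_j)_i=f_i^{1/2}(\mathbf z_i\cdot\mathbf v)\,q(\zeta_i)=f_j^{1/2}\,\mathbf 1_{i=j}.
\]
So $\mathbf x=\sum_jz_{j,m+1}\mathbf x_j$ satisfies $\Psi_m\mathbf x=\psi_{m+1}$ and $\|\mathbf x\|\le\Theta^{\eta/3}$. By \eqref{eq:ridge}, $\rho_{m+1}\le\frac32t(1+\Theta^{2\eta/3})\le t\Theta^\eta$.

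\smallskip
(b) Let $Z=(z_{ji})_{j\le r,\,i\le k}$. Let $\xi_1\ge\dots\ge\xi_k\ge0$ be the eigenvalues of $\Xi=Z^*\operatorname{diag}(f_j)Z$. By the bound on \eqref{eq:noise}, the matrix in Algorithm~\ref{a:gap} equals $\Xi$, plus a multiple of the identity, plus an error of norm at most $t/2$. The computed gap is therefore within $t$ of $\xi_{k-1}-\xi_k$. For $k=r+2$ we have $\xi_{k-1}=\xi_k=0$, so the stopping condition holds.

Let $2\le k\le r+1$ and consider the normalized discriminant
\[
\Delta(Z)=\prod_{i<j\le k}(\xi_i-\xi_j)^2/f_i^2 .
\]
It is a polynomial in $Z$ of degree at most $2k^2$. Let $Z_0$ have entries $\sqrt{k-i}$ at the positions $(i,i)$, $i<k$, and zeros elsewhere. At $Z_0$ we have $\xi_i=(k-i)f_i$ for $i<k$ and $\xi_k=0$, so $\Delta(Z_0)\ge1$. Norms on a fixed finite-dimensional space of polynomials are equivalent, so $\E|\Delta(Z)|\ge c$.

The Carbery--Wright inequality \cite{CW} states that $\Prb(|P|\le u\,\E|P|)\le Cq\,u^{1/q}$ for a nonzero polynomial $P$ of degree at most $q$ in standard Gaussian variables. Hence $\Delta(Z)\ge\Theta^{-\eta}$ with probability at least $1-N^{-c}$. Each factor of $\Delta$ is at most $\|Z\|^4\lesssim(\log N)^4$, because $\xi_i\le f_i\|Z\|^2$. Therefore
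\[
\xi_{k-1}-\xi_k\ge\Theta^{-\eta}f_{k-1}\ge t\,\Theta^{2\eta}>2t,
\]
and the algorithm does not stop at $k$.
\end{proof}

\begin{corollary}\label{cor:boost}
Under the assumptions of Theorem~\ref{thm:upper}, fix $D,\xi>0$. With probability at least $1-N^{-D}$ one can find $r$ with $O((m+1)n_*)$ products. With $O(rn_*)$ further products one obtains estimates satisfying $|\hg_j-\gamma_j|\le N^{\xi-1/2}(\ts_j-\sigma_c)^{1/2}$ for $j\le r$. The implied constants depend on $D$.
\end{corollary}

\begin{proof}
Given $W$ as in Lemma~\ref{lem:rmt}, independent runs of Algorithm~\ref{a:main} with $\alpha=1$ fail independently, each with probability at most $N^{-c}$. Interleave a large enough constant number of runs and stop when a majority have returned the same value.

For the locations we use the classical block Lanczos argument \cite{Saad}. Let $B$ be a fresh $N\times r$ Gaussian matrix and $Z=[\mathbf u_1,\dots,\mathbf u_r]^*B$. Except with probability $O(N^{-D-1})$ we have $\|BZ^{-1}\|\le N^{D+2}$. Let $p(x)=T_{n'}(2x/\hg_+-1)$. Then $|p(\lambda_i)|\le1$ for $i>r$, and $p(\lambda_j)\ge N^{D+4}$ for $j\le r$ if $n'$ is a large multiple of $n_*$. So $p(W)BZ^{-1}\mathbf e_j/p(\lambda_j)$ is within $N^{-2}$ of $\mathbf u_j$. By the min--max principle, the $j$th Ritz value $\hg_j$ of the block Krylov space of degree $n'$ is within $O(N^{-2})$ of $\lambda_j$. Now apply Lemma~\ref{lem:rmt}(i) with $\xi/2$.
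\end{proof}

\section{Optimality among adaptive algorithms}\label{sec:lower}

In this section $\Sigma_0=I$, $X$ is Gaussian, $\tau\le c_N\le\tau^{-1}$, $g\le\tau^{-1}$, and we only assume $Ng^3\to\infty$. We keep the notation of Section~1, and all other symbols are defined afresh. An algorithm may be randomized and adaptive, and may know $\Sigma_0$ and $g$. A sequence of matrices $\Sigma$ is \emph{admissible} if it has a fixed number of bounded spikes, all at least $1+\sqrt{c_N}\,e^g$. An algorithm is \emph{consistent} if, on every admissible sequence, it returns the number of spikes with probability tending to one.

\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$ and integers $1\le m\le r$, or $m=r=0$. For every consistent algorithm there is an admissible sequence with $r$ spikes and multiplicity $m$ on which the algorithm uses more than $(1-\epsilon)(m+1)n_*$ products, with probability tending to one.
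\end{theorem}

We let the algorithm multiply by the data matrix on either side. Put $N_1=N$, $N_2=M$ and
\[
g'=(1+\epsilon/2)g,\qquad \theta=\sqrt{c_N}\,e^{g'},\qquad \beta^2=\theta/N,\qquad T=\lfloor(1-\epsilon)(m+1)n_*\rfloor .
\]
Under the law $\Prb_k$, let
\[
Y=X_0+\beta H_1H_2^*,
\]
where $X_0\in\R^{N\times M}$ and $H_s\in\R^{N_s\times k}$, $s=1,2$, have independent standard Gaussian entries.

\begin{proposition}\label{prop:contig}
Consider an algorithm that makes at most $T$ products with $Y$ and at most $T$ with $Y^*$. Let $\mathcal E$ be an event determined by its random seed and the answers. If $\Prb_{m+1}(\mathcal E)\to0$, then $\Prb_m(\mathcal E)\to0$.
\end{proposition}

All estimates below are uniform in the algorithm, so we condition on its seed. Throughout, $k\in\{m,m+1\}$.

\subsection{The referee and the exact transition laws}
For $s\in\{1,2\}$ write $\bar s=3-s$. The referee keeps subspaces $Q_s\subset K_s\subset\R^{N_s}$, initially zero, of \emph{queried} and \emph{known} directions. Put $F_s=K_s\ominus Q_s$. Let $Q,K,F\subset\R^{N+M}$ be the direct sums over $s$. We stack $H_1$ on top of $H_2$, and let $H$ consist of the columns that have not yet been disclosed. The \emph{active matrix} is $Y$ minus the contribution of the disclosed columns. There are three moves.

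\begin{itemize}
\item \emph{Extension on side $s$.} A publicly specified unit vector $\mathbf q\in\R^{N_s}\ominus K_s$ is added to $K_s$.
\item \emph{Product into side $s$.} The active matrix, or its transpose, is applied to a public unit vector $\mathbf v\in F_{\bar s}$. The components $\mathbf y^F\in F_s$ and $\mathbf y\in\R^{N_s}\ominus K_s$ of the result are announced. Then $\mathbf v$ is added to $Q_{\bar s}$, and $\mathbf q=\mathbf y/\|\mathbf y\|$ is added to $K_s$.
\item \emph{Disclosure along a public vector $\mathbf w\in F$.} Replace $H$ by $HO$, where the orthogonal matrix $O$ is a function of $H^*\mathbf w$ with $O^*H^*\mathbf w=\|H^*\mathbf w\|\mathbf e_1$. This does not change $Y$. The first column $\mathbf h$ is announced and removed from $H$. On each side $s$, let $\mathbf y$ be the component of $\mathbf h$ in $\R^{N_s}\ominus K_s$, and add $\mathbf q=\mathbf y/\|\mathbf y\|$ to $K_s$.
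\end{itemize}

The action of the active matrix on $Q_2$, and of its transpose on $Q_1$, is determined by the public data. Each request of the algorithm can therefore be answered from public data after at most one extension and one product. Disclosures are made between requests, by a rule given in Section~\ref{sec:pot}.

We call $P_KH$ the \emph{hidden data}. Each new direction $\mathbf q$ adds the hidden row $H^*\mathbf q$. The matrices
\[
E_s=\beta^2H^*P_{Q_{\bar s}}H,\qquad B_s=(I+E_s)^{-1}
\]
are functions of the public and hidden data.

\begin{lemma}\label{lem:exact}
Given all earlier public and hidden data, the announcements are independent Gaussian vectors with the following laws. In a product, with $\mathbf z=H^*\mathbf v$,
\[
\mathbf y^F\sim\Nor(\beta P_{F_s}H\mathbf z,\,I),\qquad \mathbf y\sim\Nor\big(0,(1+\beta^2\mathbf z^*B_s\mathbf z)I\big).
\]
In a disclosure, $P_K\mathbf h$ is determined by the hidden data, and $\mathbf y\sim\Nor(0,(B_s)_{11}I)$ on side $s$, with $B_s$ taken just after the rotation. Given the announcements as well, the new hidden rows are independent, and on side $s$
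\begin{equation}\label{eq:row}
H^*\mathbf q\sim\Nor(B_sH^*\phi^\circ,\,B_s),\qquad
\phi^\circ=\begin{cases}0&\text{(extension),}\\ \beta\|\mathbf y\|\,\mathbf v&\text{(product),}\\ -\beta^2\|\mathbf y\|\,P_{Q_{\bar s}}\mathbf h&\text{(disclosure).}\end{cases}
\end{equation}
In \eqref{eq:row}, $H$ and $B_s$ take their values after the move.
\end{lemma}

\begin{proof}
We prove by induction that, given all data so far, the following are independent: the block of $X_0$ between $Q_1^\perp$ and $Q_2^\perp$, which is standard Gaussian; and the rows $\mathbf r_i$ of $H$ in a public orthonormal basis of $\R^{N_s}\ominus K_s$, $s=1,2$, which have law $\Nor(0,B_s)$. This holds at the start. An extension exposes one of these rows.

A product uses up one row or column of the Gaussian block. This gives the law of $\mathbf y^F$. It also shows that $y_i$ is $\beta\,\mathbf r_i\cdot\mathbf z$ plus independent standard noise, which gives the law of $\mathbf y$. Given $y_i$, the row $\mathbf r_i$ is Gaussian with precision $B_s^{-1}+\beta^2\mathbf z\mathbf z^*$. This is the updated $B_s^{-1}$, and in terms of the updated matrix the mean is $\beta y_iB_s\mathbf z$. Nothing changes on side $\bar s$.

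In a disclosure, the rotation is a function of the data, so it preserves the induction hypothesis. The first entry $y_i$ of each $\mathbf r_i$ is then exposed. The other entries have as precision the lower right block of $I+E_s$, which is again the updated $B_s^{-1}$. In updated terms their mean is $-\beta^2y_iB_sH^*P_{Q_{\bar s}}\mathbf h$.

In both moves the conditional means are proportional to $y_i$. In an orthonormal basis that starts with $\mathbf q$, the first row therefore has law \eqref{eq:row}, and the others are centered and independent of it.
\end{proof}

\subsection{A linear surrogate}
The \emph{surrogate process} follows the same rules, with the laws of Lemma~\ref{lem:exact} replaced as follows.
\begin{itemize}
\item In a product, $\mathbf y^F$ and $\mathbf y$ are standard Gaussian.
\item In a disclosure, $\mathbf y\sim\Nor(0,(1+\beta^2\|P_{Q_{\bar s}}\mathbf h\|^2)^{-1}I)$.
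\item A new hidden row has law $\Nor(H^*\phi,I)$. Here $\phi=\phi^\circ$, except that in a product $\phi=p_s\mathbf v$ with $p_s=\beta\sqrt{N_s}$.
\end{itemize}

In the surrogate, given the public data, the columns of $P_KH$ are iid $\Nor(0,V)$ for a covariance matrix $V$ on $K$. To see this, note that $\mathbf y^F$ and $\mathbf y$ are drawn without reference to the remaining hidden data. A new direction appends to each column $\mathbf x$ the coordinate $\phi\cdot\mathbf x$ plus standard noise, and $\phi$ is public. In a disclosure with $k'$ remaining columns, write
\begin{equation}\label{eq:cond}
P_KH=\frac{V\mathbf w}{\mathbf w^*V\mathbf w}\,(H^*\mathbf w)^*+Z',\qquad
V^\flat=V-\frac{V\mathbf w\mathbf w^*V}{\mathbf w^*V\mathbf w}.
\end{equation}
The columns of $Z'$ are iid $\Nor(0,V^\flat)$ and independent of $H^*\mathbf w$. The same is then true of $Z'O$. Hence
\begin{equation}\label{eq:chi}
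P_K\mathbf h\sim\chi_{k'}\,\frac{V\mathbf w}{\sqrt{\mathbf w^*V\mathbf w}}+\Nor(0,V^\flat),
\end{equation}
with independent summands, and the other columns are iid $\Nor(0,V^\flat)$ independently of $P_K\mathbf h$.

These recursions express $V$ through the public data, by formulas that do not involve $k$. We use the same formulas to define $V$ in the true process, and also when no column remains. The public data of the surrogate depend on $k$ only through the chi variables in \eqref{eq:chi}.

\subsection{The potential and the disclosure rule}\label{sec:pot}
We have $p_1p_2=e^{g'}$. Put
\[
a_s=\frac{1+p_s^2}{e^{2g'}-1}\asymp\frac1g,\qquad\text{so that}\qquad p_s^2a_{\bar s}=1+a_s .
\]
Let $V_F$ and $V_Q$ be the compressions of $V$ to $F$ and $Q$. On $F$ define
\[
A=a_1P_{F_1}+a_2P_{F_2},\qquad \Gamma=(I+A)^{-1/2}(V_F+A)(I+A)^{-1/2}.
\]
For a positive semidefinite matrix $\Gamma$, let $\Phi(\Gamma)=\log\max_{j\ge0}\|\wedge^j\Gamma\|$. This is the sum of the logarithms of its eigenvalues above $1$. Put $\Lambda=\Theta^{1/2-\epsilon/8}$. For large $N$,
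\begin{equation}\label{eq:budget}
2g'T\le(m+1)\big(\tfrac12-\tfrac\epsilon4\big)L\le(m+1)\log(\Lambda/18).
\end{equation}

The rule is as follows. After each product, and for as long as $\|\Gamma\|>\Lambda$, the referee makes a disclosure along $\mathbf w=(I+A)^{-1/2}\mathbf e$, where $\mathbf e$ is a top unit eigenvector of $\Gamma$. Note that $\mathbf w^*V\mathbf w\ge\Lambda-1>0$. The process is \emph{aborted} if a disclosure has $\phi^*V^\flat\phi>a_s$ on some side $s$.

\begin{lemma}\label{lem:pot}
There are at most $m$ disclosures, and $\tr V_Q\lesssim\Lambda L/g^2$ throughout. Before each product, $\|V_F\|\lesssim\Lambda/g$ and $\tr V_F\lesssim\Lambda L/g$.
\end{lemma}

\begin{proof}
We follow $\Phi(\Gamma)$, which starts at $0$. An extension replaces $\Gamma$ by $\Gamma\oplus1$ and leaves $\Phi$ unchanged.

In a product into side $s$, identify the new space $F$ with the old one by matching $\mathbf q$ with $\mathbf v$. Let $J=I+(p_s-1)\mathbf v\mathbf v^*$. Then $V_F$ becomes $JV_FJ+\mathbf v\mathbf v^*$, and $A$ becomes $A+(a_s-a_{\bar s})\mathbf v\mathbf v^*$. Since $p_s^2a_{\bar s}=1+a_s$, the sum $V_F+A$ becomes $J(V_F+A)J$. So $\Gamma$ becomes $\tilde J\Gamma\tilde J$, where
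\[
\tilde J=I+(\pi_s-1)\mathbf v\mathbf v^*,\qquad \pi_s^2=p_s^2\,\frac{1+a_{\bar s}}{1+a_s}=1+\frac1{a_{\bar s}}>1 .
\]
As $\|\wedge^j\tilde J\|\le\pi_s$, the potential rises by at most $2\log\pi_s$. Since $\pi_1\pi_2=e^{g'}$, all the products together add at most $2g'T$.

For disclosures we use the following inequality. If $\Gamma\succeq0$, $\mathbf e$ is a unit vector and $\Gamma_\perp$ is the compression to $\mathbf e^\perp$, then
\begin{equation}\label{eq:border}
\Phi(\Gamma)\le\Phi(\Gamma_\perp)+\log(1+\mathbf e^*\Gamma\mathbf e).
\end{equation}
Indeed, $\Gamma=S+\mathbf x\mathbf x^*$, where $\mathbf x=\Gamma^{1/2}\mathbf e$ and $S=\Gamma^{1/2}(I-\mathbf e\mathbf e^*)\Gamma^{1/2}$ has the same nonzero eigenvalues as $\Gamma_\perp$. Let $S_+$ be $S$ with its eigenvalues below $1$ raised to $1$. Then $\Phi(\Gamma)\le\log\det(S_++\mathbf x\mathbf x^*)\le\Phi(S)+\log(1+\|\mathbf x\|^2)$.

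Replacing $V$ by $V^\flat$ turns $\Gamma$ into a matrix $\Gamma^\flat\preceq\Gamma$. Since $V^\flat\mathbf w=0$, we have $\mathbf e^*\Gamma^\flat\mathbf e\le1$. Since $\mathbf e$ is a top eigenvector, $\Phi(\Gamma_\perp)\le\Phi(\Gamma)-\log\Lambda$. So \eqref{eq:border} gives $\Phi(\Gamma^\flat)\le\Phi(\Gamma)-\log\Lambda+\log2$. Two directions are then added to $F$. Unless the process is aborted, their diagonal entries in $\Gamma$ are at most $2$, and by \eqref{eq:border} each adds at most $\log3$.

A disclosure that does not abort thus lowers $\Phi$ by at least $\log(\Lambda/18)$. After $m$ of them, \eqref{eq:budget} keeps $\Phi$ below $\log\Lambda$, and no further disclosure is called for. We have also shown that $\Phi\le2g'T\lesssim L$ as long as the process runs.

Before a product we have $\|\Gamma\|\le\Lambda$, so $\|V_F\|\le\Lambda(1+\|A\|)\lesssim\Lambda/g$. Using $x-1\le\Lambda\log x$ on $[1,\Lambda]$ and $\dim F\lesssim L/g$, we get
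\[
\tr V_F=\dim F+\tr\big((I+A)(\Gamma-I)\big)\le\dim F+(1+\|A\|)\Lambda\,\Phi(\Gamma)\lesssim\Lambda L/g .
\]
Finally, the at most $2T$ queried vectors form an orthonormal basis of $Q$. Each had variance $O(\Lambda/g)$ when it was queried, and \eqref{eq:cond} can only lower variances. This bounds $\tr V_Q$.
\end{proof}

\subsection{Comparison of the two processes}

\begin{lemma}\label{lem:kl}
The Kullback--Leibler divergence $\mathrm{KL}(\text{surrogate}\,\|\,\text{true})$ between the laws of all public and hidden data is $O(\Lambda^2L^2/\Theta)=o(1)$. The probability that the surrogate is aborted obeys the same bound.
\end{lemma}

\begin{proof}
By the chain rule, the divergence is the sum of the divergences of the individual draws, averaged under the surrogate. Put $e_0=\Lambda L/(Ng^2)=g\Lambda L/\Theta=o(1)$. Condition on the public data before a move. The hidden data are then Gaussian. By Lemma~\ref{lem:pot}, the bounds
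\begin{equation}\label{eq:mom}
\|E_s\|_{\rm F}\le\beta^2\|P_QH\|_{\rm F}^2\lesssim e_0,\qquad
\|\mathbf z\|^2\lesssim\Lambda/g,\qquad \|P_FH\|_{\rm F}^2\lesssim\Lambda L/g
\end{equation}
hold in every fixed $L^q$ norm. The first holds before and after the move, and the other two before a product. We combine them by H\"older's inequality.

For $u\ge0$ and $B=(I+E)^{-1}$ with $E\succeq0$, the formula for Gaussian divergences gives
\begin{align}
\mathrm{KL}\big(\Nor(0,1)\,\|\,\Nor(0,1+u)\big)&\le u^2/4,\label{eq:k1}\\
\mathrm{KL}\big(\Nor(\mathbf x,I)\,\|\,\Nor(B\mathbf x^\circ,B)\big)&\le\tfrac14\|E\|_{\rm F}^2+\tfrac12(1+\|E\|)\big(\|E\|\,\|\mathbf x\|+\|\mathbf x-\mathbf x^\circ\|\big)^2.\label{eq:k2}
\end{align}

\emph{Extensions.} By \eqref{eq:k2}, each contributes $O(e_0^2)$.

\emph{Products.} By \eqref{eq:k1}, the announcements contribute at most
\[
\E\big[\tfrac12\beta^2\|P_FH\|_{\rm F}^2\|\mathbf z\|^2+\tfrac14N_s\beta^4\|\mathbf z\|^4\big]\lesssim\frac{\Lambda^2L}{Ng^2}.
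\]
We have $\dim K\lesssim L/g\lesssim N^{1/3}$. Hence $\beta\|\mathbf y\|-p_s=O(N^{-1/2})$ in every fixed $L^q$. By \eqref{eq:k2}, the new row contributes $O((e_0^2+N^{-1})\Lambda/g)$.

\emph{Disclosures.} Let $E_s$ and $B_s$ have their values just after the rotation, and write
\[
E_s=\begin{bmatrix}e_{11}&\mathbf f^*\\ \mathbf f&E'\end{bmatrix},\qquad e_{11}=\beta^2\|P_{Q_{\bar s}}\mathbf h\|^2 .
\]
Then $1/(B_s)_{11}=1+e_{11}-\mathbf f^*(I+E')^{-1}\mathbf f$. The ratio of the true variance of $\mathbf y$ to the surrogate variance is therefore $1+u$, where
\[
0\le u=(B_s)_{11}\,\mathbf f^*(I+E')^{-1}\mathbf f\le\|E_s\|^2.
\]
By \eqref{eq:k1}, the announcement contributes $O(Ne_0^4)$. The new row has surrogate mean $-\|\mathbf y\|\mathbf f$. By \eqref{eq:k2} it contributes $O(e_0^2+Ne_0^4)$.

There are $O(L/g)$ extensions and products, and at most $m$ disclosures. The total is
\[
\lesssim\frac Lg\Big(\frac{\Lambda^2L}{Ng^2}+\frac{e_0^2\Lambda}g\Big)+Ne_0^4
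=\frac{\Lambda^2L^2}\Theta+\frac{\Lambda^3L^3}{\Theta^2}+\frac{g\Lambda^4L^4}{\Theta^3}\lesssim\frac{\Lambda^2L^2}{\Theta}.
\]

Finally, in a disclosure $\phi^*V^\flat\phi\le\beta^4\|\mathbf y\|^2\|P_Q\mathbf h\|^2\tr V_Q$. By \eqref{eq:mom} and Lemma~\ref{lem:pot}, this has expectation $O(Ne_0^2)$. Markov's inequality bounds the probability of aborting by $O(gNe_0^2)=O(\Lambda^2L^2/\Theta)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:contig}]
By Lemma~\ref{lem:kl} and Pinsker's inequality, $\Prb_k(\mathcal E)$ differs by $o(1)$ from the surrogate probability that $\mathcal E$ occurs and the process is not aborted. There are at most $m$ disclosures. By \eqref{eq:chi}, the public data of the surrogate can be generated, by a procedure that does not depend on $k$, from a vector of independent chi variables
\[
\boldsymbol\chi^{(k)}=(\chi_k,\chi_{k-1},\dots,\chi_{k-m+1}).
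\]
Averaging over the seed, we obtain functions $\varphi_N:(0,\infty)^m\to[0,1]$ with
\[
\Prb_k(\mathcal E)=\E\,\varphi_N(\boldsymbol\chi^{(k)})+o(1),\qquad k=m,\,m+1 .
\]
For $m=0$ the function is a constant. For $m\ge1$ the laws of $\boldsymbol\chi^{(m)}$ and $\boldsymbol\chi^{(m+1)}$ do not depend on $N$, and both have positive densities on $(0,\infty)^m$. In either case, if the expectation tends to zero for $k=m+1$, then it does so for $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw standard Gaussian vectors $\mathbf x_j\in\R^N$ and $\mathbf x_j'\in\R^M$, $1\le j\le r-m$, as part of the seed. Put
\[
\widetilde Y=Y+\sum_{j=1}^{r-m}\sqrt{(\theta+j)/N}\;\mathbf x_j\mathbf x_j'^*,\qquad W=\widetilde Y\widetilde Y^*/M .
\]
A product with $W$ takes one product with $Y^*$ and one with $Y$. Given $H_1$ and the $\mathbf x_j$, the matrix $W$ follows the model \eqref{eq:W} with
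\[
\Sigma=I+\frac\theta NH_1H_1^*+\sum_{j=1}^{r-m}\frac{\theta+j}N\,\mathbf x_j\mathbf x_j^* .
\]
With probability tending to one under $\Prb_k$, the spikes of $\Sigma$ are within $N^{-2/5}$ of $1+\theta$, taken $k$ times, and of the numbers $1+\theta+j$. Since $N^{-2/5}=o(g/\log N)$, such matrices are admissible. They have $r-m+k$ spikes, and multiplicity $m$ when $k=m$.

Let $\mathcal E$ be the event that the algorithm returns $r$ after at most $T$ products. Consistency along every admissible sequence with $r+1$ spikes gives $\Prb_{m+1}(\mathcal E)\to0$. By Proposition~\ref{prop:contig}, $\Prb_m(\mathcal E)\to0$. Hence $\mathcal E$ has vanishing probability along some deterministic admissible sequence with $r$ spikes and multiplicity $m$. On that sequence the algorithm returns $r$ with probability tending to one. With probability tending to one it therefore uses more than $T$ products.
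\end{proof}

\end{document}
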